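\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\nil}{\varnothing}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\cost}{\mathbf{c}}
\DeclareMathOperator{\Cp}{cap}

\begin{document}

\title{What the members of a Martin-L\"of random closed set compute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Martin-L\"of random closed set with survival parameter $2^{-\gamma}$, where $\gamma$ is computable, has a member that computes no real of effective Hausdorff dimension greater than $\gamma$. A set is computable from all members of some such closed set if and only if it obeys an explicit cost function. These sets are the computable ones when $\gamma<\frac12$. For $\gamma\ge\frac12$ they form a strictly increasing family of nontrivial ideals of $K$-trivial sets. In particular, some Martin-L\"of random closed set in the sense of Barmpalias et al.\ has no member of minimal degree, although almost every closed set has one.

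\noindent\textbf{Keywords:} random closed sets, randomness extraction, $K$-triviality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A random sequence can hold any information at all, since every set is computable from a Martin-L\"of random (ML-random) real. A member of a random closed set sees only one path of a random tree. We ask how much randomness, and what information, can be forced into all members of an ML-random closed set.

Barmpalias, Brodhead, Cenzer, Dashti and Weber \cite{BBCDW} defined ML-randomness for closed subsets of $2^\omega$. Kjos-Hanssen \cite{K09} used Galton--Watson trees with survival parameter $2^{-\gamma}$ to study infinite subsets of random sets. Diamondstone and Kjos-Hanssen \cite{DK} proved that the two notions agree when $2^{-\gamma}=\frac23$. They showed that effective dimension at least $\gamma$ is necessary, and energy randomness is sufficient, for a real to lie in \emph{some} ML-random closed set. Miller and Rute \cite{MR} characterized energy randomness by a priori complexity, and they report that Rute has shown it to be necessary as well.

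Much less is known about what can be found in \emph{every} ML-random closed set. The closest results we know are the following.
\begin{enumerate}
\item[(i)] For $2^{-\gamma}=\frac23$, each ML-random closed set has members of dimension arbitrarily close to $\gamma$ \cite[Theorem 4.3]{DK}. This does not restrict what those members compute. Reals of fractional dimension that compute no real of larger dimension were first built by Miller \cite{Miller}, and Hudelson \cite{Hudelson} narrowed the gap in complexity to a logarithmic term. For random sets of integers, Kjos-Hanssen and Liu \cite{KL} found infinite subsets that compute no real of positive dimension.
\item[(ii)] A set computable from both halves of a random sequence is $K$-trivial \cite{HNS}, and so is a set computable from all its coarse descriptions \cite{HJKS}. Greenberg, Miller and Nies \cite{GMN} characterized the sets computable from any $k$ out of $l$ parts of a random sequence by the cost function $(\Omega_s-\Omega_n)^{k/l}$.
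\end{enumerate}
We answer both questions for closed sets. For every computable $\gamma\in(0,1)$ we prove that
\begin{enumerate}
\item[(i$'$)] in every ML-random closed set, comeager many members $x$ have this property: if $y\le_T x$ and $g$ is any order function, then $K(y\upto m)\le\gamma m+g(m)$ for infinitely many $m$ (Theorem \ref{extract}); and
\item[(ii$'$)] a set is computable from every member of some ML-random closed set if and only if it obeys the cost function $\varphi_\gamma(\Omega_s-\Omega_n)$ (Theorem \ref{coding}), where
\begin{equation}\label{phi}
\varphi_\gamma(\delta)=
\begin{cases}
1&\text{if }\gamma<\frac12,\\
\bigl(\log\log\frac4\delta\bigr)^{-1}&\text{if }\gamma=\frac12,\\
\bigl(\log\frac4\delta\bigr)^{-\frac{2\gamma-1}{1-\gamma}}&\text{if }\gamma>\frac12.
\end{cases}
\end{equation}
\end{enumerate}
In (i$'$) the function $g$ cannot be replaced by a constant. Thus reals of Miller's kind, with a gap below every order function, are the typical members of every ML-random closed set in the sense of category.

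Statement (ii$'$) exhibits a phase transition. Cone avoidance holds in all ML-random closed sets exactly when $\gamma<\frac12$. The distribution of \cite{BBCDW} has $\gamma\approx0.585$, so for that distribution it fails. Section \ref{apps} derives this and some further consequences.

\section{A law of large numbers for random trees}

Strings are elements of $2^{<\omega}$ and reals are elements of $2^\omega$. The prefix relation is $\preceq$, the longest common prefix of $\rho$ and $\rho'$ is $\rho\wedge\rho'$, and $[\rho]$ is the set of reals extending $\rho$. Logarithms are to base $2$, and $f\asymp g$ means that $f/g$ lies between two positive constants. We write $K$ for prefix-free complexity and $\dim x=\liminf_nK(x\upto n)/n$ for effective Hausdorff dimension. An \emph{order function} is computable, nondecreasing and unbounded. For background on randomness see \cite{Nies}.

Throughout, $\gamma\in(0,1)$ is computable, and
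\[
p=2^{-\gamma},\qquad b=2p=2^{1-\gamma}.
\]
A \emph{tree} is a nonempty set of strings that is closed under prefixes and has no dead ends. We write $T_n$ for its nodes of length $n$, $T\upto n$ for its nodes of length at most $n$, and $[T]$ for its set of paths. For $\sigma\in T$ and $U\subseteq2^\omega$, let
\[
T^\sigma=\{\tau:\sigma\tau\in T\},\qquad U^\sigma=\{x:\sigma x\in U\}.
\]

Let $R$ be the random tree in which each node independently has only a left child, only a right child, or both children, with probabilities $1-p$, $1-p$ and $2p-1$. Its law is $\P$. An \emph{ML-random closed set} is a set $[T]$ with $T$ ML-random for $\P$. By \cite[Theorems 2.10 and 2.11]{DK}, these are exactly the nonempty ML-random closed sets for the Galton--Watson distribution with survival parameter $p$. For $p=\frac23$ they are the random closed sets of \cite{BBCDW}.

Since $2p-1\le p^2$, strings $\rho,\rho'$ of length $n$ satisfy
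\begin{equation}\label{twopoint}
\P(\rho\in R)=p^n,\qquad \P(\rho,\rho'\in R)\le p^{2n-|\rho\wedge\rho'|}.
\end{equation}
Given $R\upto n$, the trees $R^\rho$ for $\rho\in R_n$ are independent with law $\P$. So if $T$ is ML-random, then each $T^\rho$ is ML-random. By van Lambalgen's theorem, $T^\rho$ is also ML-random relative to $T^{\rho'}$ when $\rho,\rho'\in T_n$ are distinct. For an open set $U$, let
\[
\Cp(U)=\P([R]\cap U\ne\nil).
\]
The event here is $\Sigma^0_1$ if $U$ is $\Sigma^0_1$, and it is clopen if $U$ is clopen.

We code trees by real numbers. Subdividing $[0,1]$ level by level in a fixed computable order, assign to each possible value $t$ of $R\upto n$ an interval $I_t$ of length $\P(R\upto n=t)$. A number that is not an endpoint codes the tree $T$ such that it lies in every $I_{T\upto n}$. This coding preserves Turing degree, and it preserves ML-randomness relative to any oracle in both directions.

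\begin{df}
Let $L$ be a positive integer. A tree $T$ is \emph{$L$-regular} if for all $i\le n$,
\[
|T_n|\ge b^n/L\qquad\text{and}\qquad\sum_{\pi\in T_i}|T^\pi_{n-i}|^2\le Lb^{2n-i}.
\]
\end{df}

\begin{lem}\label{growth}
If $T$ is ML-random then $|T_n|\asymp b^n$. The trees that are not $L$-regular form a $\Sigma^0_1$ class, whose measure tends to $0$ as $L\to\infty$.
\end{lem}
\begin{proof}
Given $|R_n|=N$, we have $|R_{n+1}|=N(1+u)$, where $Nu$ is binomial with parameters $N$ and $b-1$. Since $1/(1+u)\le1-u/2$ on $[0,1]$, it follows that $\E(1/|R_n|)\le\theta^n$ with $\theta=1-(b-1)/2<1$. The ratio $\xi_n=|R_{n+1}|/(b|R_n|)$ has conditional mean $1$ and conditional variance at most $1/N$. Hence $\E|\xi_n-1|\le\theta^{n/2}$. The series $\sum_n|\xi_n-1|$ is lower semicomputable and integrable, so it converges at $T$. As $\xi_n\ge1/b$, the product $\prod_{i<n}\xi_i=|T_n|/b^n$ has a finite positive limit.

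The martingale $|R_n|/b^n$ is bounded in $L^4$, so $M(R)=\sup_n|R_n|/b^n$ has a finite fourth moment. Chebyshev's inequality, applied conditionally on $R\upto i$, gives
\[
\P\Bigl(\sum_{\pi\in R_i}M(R^\pi)^2>\E(M^2)|R_i|+b^i\Bigr)\le\E(M^4)\,b^{-i}.
\]
So almost surely $\sum_{\pi\in R_i}M(R^\pi)^2=O(b^i)$, and $R$ is $L$-regular for some $L$. A violation of $L$-regularity is a strict inequality between computable reals, hence $\Sigma^0_1$.
\end{proof}

A single subtree of an ML-random tree may fall into a given $\Sigma^0_1$ class of small measure. Most subtrees at a level behave typically, however. This remains true when the classes depend on a parameter whose complexity is a small fraction of the number of nodes.

\begin{lem}\label{lln}
Let $T$ be ML-random relative to $Z$. Let $\mc U_{e,\rho}$ be classes of trees that are $\Sigma^0_1(Z)$ uniformly in $e\in\omega$ and $\rho\in2^{<\omega}$. There is a constant $d$ such that for all $e$, all $\sigma\in T$ and all $n\ge|\sigma|$, the set $F=\{\rho\in T_n:\sigma\preceq\rho\}$ satisfies
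\[
\left|\frac{|\{\rho\in F:T^\rho\in\mc U_{e,\rho}\}|}{|F|}-\frac1{|F|}\sum_{\rho\in F}\P(\mc U_{e,\rho})\right|\le d\sqrt{\frac{K(e)+n+1}{|F|}}.
\]
\end{lem}
\begin{proof}
Write $\mc U_{e,\rho}$ as a $Z$-computable increasing union of clopen classes $\mc U_{e,\rho}[s]$. Fix $e,\sigma,n$ and $k\ge1$. We define a $\Sigma^0_1(Z)$ class $\mc B(e,\sigma,n,k)$.

Consider a possible value $t\ni\sigma$ of $R\upto n$. Let $F$ be its set of nodes of length $n$ above $\sigma$, and let $N=|F|$. Put
\[
m_s=\sum_{\rho\in F}\P(\mc U_{e,\rho}[s]),\qquad N_s(R)=|\{\rho\in F:R^\rho\in\mc U_{e,\rho}[s]\}|.
\]
For each integer $u\in[0,N]$, put into $\mc B(e,\sigma,n,k)$ the trees $R$ with $R\upto n=t$ such that either
\begin{enumerate}
\item[(a)] $N_s(R)>u+1+\sqrt{kN}$ for some $s$ with $m_s<u+1$; or
\item[(b)] $N_s(R)<u-1-\sqrt{kN}$ for the first $s$ found with $m_s>u-1$.
\end{enumerate}
The events in (a) increase with $s$. So by Hoeffding's inequality, each of (a) and (b) has probability at most $\exp(-2k)$ given $R\upto n=t$. Therefore
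\[
\P(\mc B(e,\sigma,n,k))\le2^{n+2-2k}.
\]

The union of these classes over all $e$, all $|\sigma|\le n$ and all $k\ge K(e)+2n+a$ is $\Sigma^0_1(Z)$ uniformly in $a\ge1$, and has measure at most $2^{5-2a}$. So $T$ avoids this union for some $a$. Take $t=T\upto n$ and $u=\lfloor\lim_sm_s\rfloor$. Then $\lim_sN_s(T)$ and $\lim_sm_s$ differ by at most $2+\sqrt{(K(e)+2n+a)N}$.
\end{proof}

\section{Extracting randomness from a member}

The following lower bound is the familiar first moment estimate, as in \cite[Theorem 3.2]{DK}.

\begin{pro}\label{lower}
If $x$ is a member of an ML-random closed set, then $K(x\upto m)-\gamma m\to\infty$.
\end{pro}
\begin{proof}
The sum $\sum_{\rho\in R}2^{\gamma|\rho|-K(\rho)}$ is lower semicomputable. By \eqref{twopoint} its expectation is at most $1$. So it is finite at every ML-random tree.
\end{proof}

For the upper bound we need to find, among the $2^m$ possible outputs of a computation, about $2^{\gamma m}$ outputs of which the random tree is likely to produce one.

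\begin{lem}\label{outputs}
There is a rational $\kappa>0$, depending only on $\gamma$, with the following property. Let $U_y$ for $y\in2^m$ be open sets. Suppose that, with probability at least $1-\kappa$, the set $[R]\cap[\rho]$ meets $\bigcup_yU_y$ for every $\rho\in R_m$. Then there is a set $E\subseteq2^m$ such that
\[
|E|<2^{\gamma m}/\kappa\qquad\text{and}\qquad\Cp\Bigl(\bigcup_{y\in E}U_y\Bigr)>\kappa.
\]
\end{lem}
\begin{proof}
For $f\colon2^m\to[0,1]$ with mean $w$, define
\[
J(f)=4^{-m}\sum_{\rho,\rho'\in2^m}f(\rho)f(\rho')2^{\gamma|\rho\wedge\rho'|}.
\]
There is a constant $D\ge1$, depending only on $\gamma$, such that
\begin{equation}\label{energy}
J(f)\le w\sum_{i\ge0}2^{\gamma i}\min(w,2^{-i})\le Dw^{2-\gamma}.
\end{equation}
Choose $\kappa<1/(24D)$.

For $\rho\in R_m$, let $Y_\rho$ be the lexicographically least $y$ such that $[R]\cap[\rho]$ meets $U_y$, if there is one. Put
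\[
q_y(\rho)=\P(Y_\rho=y\mid\rho\in R),\qquad w_y=2^{-m}\sum_\rho q_y(\rho).
\]
The expected number of $\rho\in R_m$ with $Y_\rho$ defined is $b^m\sum_yw_y$. Also $\E|R_m|=b^m$, and $\E|R_m|^2\le b^{2m}J(1)\le Db^{2m}$ by \eqref{twopoint}. The hypothesis and the Cauchy--Schwarz inequality now give
\[
\tfrac12\le1-\sqrt{D\kappa}\le\sum_yw_y\le1.
\]
From here on we ignore those $y$ with $w_y=0$.

Choose $E$ at random, independently of $R$, by including each $y$ independently with probability $\delta_y=w_y^{1-\gamma}$. By concavity, $\E|E|\le2^{\gamma m}$. Let
\[
X=b^{-m}\sum_{\rho\in R_m}\ \sum_{y\in E}\frac{\mathbf 1_{Y_\rho=y}}{\delta_y}.
\]
Then $\E X=\sum_yw_y\ge\frac12$. Given that two distinct strings $\rho,\rho'$ lie in $R_m$, the variables $Y_\rho$ and $Y_{\rho'}$ are independent. So by \eqref{twopoint} and \eqref{energy}, the terms of $\E X^2$ with $\rho\ne\rho'$ add up to at most
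\[
J(1)+\sum_y\frac{J(q_y)}{\delta_y}\le D+D\sum_yw_y\le2D.
\]
The terms with $\rho=\rho'$ add up to $b^{-m}\sum_yw_y^\gamma$, which is at most $1$ by concavity. Hence
\[
\P(X>0)\ge\frac{(\E X)^2}{\E X^2}\ge\frac1{12D}>2\kappa.
\]
The probability that $|E|\ge2^{\gamma m}/\kappa$ is at most $\kappa$. So for some value of $E$ with $|E|<2^{\gamma m}/\kappa$, the conditional probability that $X>0$ exceeds $\kappa$. This $E$ is as required.
\end{proof}

When a Turing functional $\Phi$ is under discussion, we put
\[
U_y=\{x:y\preceq\Phi^x\}\qquad(y\in2^{<\omega}).
\]
These sets are uniformly $\Sigma^0_1$.

\begin{thm}\label{extract}
Let $\Gamma$ be an ML-random closed set. Comeager many $x\in\Gamma$ have the following property. For every real $y\le_Tx$ and every order function $g$, there are infinitely many $m$ with
\[
K(y\upto m)\le\gamma m+g(m).
\]
\end{thm}
\begin{proof}
Let $\Gamma=[T]$. Fix a functional $\Phi$, an order function $g$, a number $k$ and a node $\pi\in T$. It suffices to find a nonempty relatively open subset of $\Gamma\cap[\pi]$ on which either $\Phi$ is nowhere total, or $K(\Phi^x\upto m)\le\gamma m+g(m)$ for some $m>k$. Replacing $T$ by $T^\pi$ and $\Phi$ by $x\mapsto\Phi^{\pi x}$, we may assume that $\pi$ is empty.

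Let $D_m=\bigcup_{y\in2^m}U_y$. If some $D_m\cap\Gamma$ is not dense in $\Gamma$, the first alternative holds. So assume that all these sets are dense.

Let $\mc U_{m,\sigma}$ be the class of trees $S$ such that $[S]\cap[\rho]$ meets $D_m^\sigma$ for every $\rho\in S_m$. These classes are uniformly $\Sigma^0_1$, and $T^\sigma\in\mc U_{m,\sigma}$ for all $\sigma\in T$.

For each $m$ and $\sigma$, search for a set $E_{m,\sigma}\subseteq2^m$ with
\[
|E_{m,\sigma}|<2^{\gamma m}/\kappa\qquad\text{and}\qquad\Cp\Bigl(\bigcup_{y\in E_{m,\sigma}}U_y^\sigma\Bigr)>\kappa.
\]
Both conditions are $\Sigma^0_1$. By Lemma \ref{outputs}, the search succeeds whenever $\P(\mc U_{m,\sigma})\ge1-\kappa$. Let $\mc V_{m,\sigma}$ be the class of trees with a path in $\bigcup_{y\in E_{m,\sigma}}U_y^\sigma$, or the empty class if the search never ends.

Apply Lemma \ref{lln} to both families, with $e=m$ and $F=T_j$, where $j=K(m)$. By Lemma \ref{growth}, the error term tends to $0$ as $m\to\infty$. So the average of $\P(\mc U_{m,\sigma})$ over $\sigma\in T_j$ tends to $1$. For large $m$ the search therefore succeeds for at least half of these $\sigma$, and the average of $\P(\mc V_{m,\sigma})$ is at least $\kappa/2$. It follows that $T^\sigma\in\mc V_{m,\sigma}$ for some $\sigma\in T_j$.

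Thus for every large $m$, the set $\Gamma$ meets $U_y$ for some $y\in E_{m,\sigma}$ with $|\sigma|=K(m)$. We can describe $y$ by giving $m$, $\sigma$ and the position of $y$ in $E_{m,\sigma}$. Hence
\[
K(y)\le\gamma m+3K(m)+O(1).
\]
If $m$ is least with $g(m)\ge i$, then $K(m)=O(\log i)$. For large $i$ we get $m>k$ and $K(y)\le\gamma m+g(m)$. The set $\Gamma\cap U_y$ then gives the second alternative.
\end{proof}

\begin{cor}\label{broken}
In every ML-random closed set, comeager many members have dimension $\gamma$ and compute no real of dimension greater than $\gamma$. In particular they compute no ML-random real.
\end{cor}
\begin{proof}
Combine Proposition \ref{lower} and Theorem \ref{extract}.
\end{proof}

\section{Being computable from every member}

A \emph{cost function} is a computable function $\cost(n,s)\ge0$, defined for $n<s$, that is nonincreasing in $n$ and nondecreasing in $s$. A set $A$ \emph{obeys} $\cost$ if it has a computable approximation $(A_s)$ with
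\[
\sum_s\cost(n_s,s)<\infty.
\]
Here $s$ ranges over the stages with $A_s\upto s\ne A_{s-1}\upto s$, and $n_s$ is the least position of disagreement. The \emph{limit condition} says that $\underline\cost(n)=\sup_s\cost(n,s)$ tends to $0$. Every cost function with the limit condition is obeyed by a noncomputable c.e.\ set \cite[Section 5.3]{Nies}.

Fix a left-c.e.\ ML-random number $\Omega\in(0,1)$, and a computable strictly increasing sequence of positive rationals $\Omega_s$ converging to it.

\begin{df}
With $\varphi_\gamma$ as in \eqref{phi}, let $\cost_\gamma(n,s)=\varphi_\gamma(\Omega_s-\Omega_n)$. Let $\Gamma_\Omega$ be the set of paths of the tree coded by $\Omega$.
\end{df}

Thus $\Gamma_\Omega$ is an ML-random closed set. For $\gamma<\frac12$ every change costs $1$, so only computable sets obey $\cost_\gamma$. For $\gamma\ge\frac12$ the limit condition holds.

The function $\varphi_\gamma$ arises as follows. It takes about $b^\ell$ bits to describe $\ell$ levels of a typical tree. An independent tree meets level $\ell$ of the first with probability about $1/r(\ell)$, where
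\[
r(\ell)=\sum_{i=0}^\ell(pb)^{-i}=\sum_{i=0}^\ell2^{(2\gamma-1)i}.
\]
According as $\gamma$ is less than, equal to, or greater than $\frac12$, the quantity $r(\ell)$ is comparable to $1$, to $\ell+1$, or to $(b^\ell)^{(2\gamma-1)/(1-\gamma)}$. Hence, for $0<\delta\le1$ and $j\ge2$,
\begin{align}
b^\ell\asymp\log(4/\delta)\quad&\Longrightarrow\quad1/r(\ell)\asymp\varphi_\gamma(\delta),\label{scale1}\\
b^\ell=O(j\log(4/\delta))\quad&\Longrightarrow\quad1/r(\ell)\ge j^{-O(1)}\varphi_\gamma(\delta).\label{scale2}
\end{align}

\subsection{Sufficiency}

For a finite tree $t$ of height $\ell$, let $[t]=\bigcup_{\rho\in t_\ell}[\rho]$.

\begin{lem}\label{slim}
If $t$ has height $\ell$ and $|t_i|\le Lb^i$ for all $i\le\ell$, then $\Cp([t])=O(L/r(\ell))$.
\end{lem}
\begin{proof}
Let $G$ be the component of the root when each nonempty string is retained independently with probability $p$. The tree $R$ is distributed as the extendible part of $G$, conditioned on $G$ being infinite \cite[Lemma 2.4]{DK}. So $\Cp([t])=O(\P(G\cap t_\ell\ne\nil))$. By Lyons's theorem \cite{Lyons} (see also \cite{BPP}),
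\[
\P(G\cap t_\ell\ne\nil)\le2\Big/\min_\mu\sum_{\rho,\rho'\in t_\ell}\mu(\rho)\mu(\rho')p^{-|\rho\wedge\rho'|},
\]
where $\mu$ ranges over the probability measures on $t_\ell$. Write $\mu(\pi)$ for the mass above $\pi$. Since $p^{-k}\ge(1-p)\sum_{i\le k}p^{-i}$, the double sum is at least
\[
(1-p)\sum_{i\le\ell}p^{-i}\sum_{\pi\in t_i}\mu(\pi)^2\ge(1-p)\sum_{i\le\ell}\frac{p^{-i}}{|t_i|}\ge\frac{(1-p)r(\ell)}L.\qedhere
\]
\end{proof}

The next lemma is the argument of Hirschfeldt and Miller (see \cite[Section 5.3]{Nies} and \cite{BGKNT}), with $\Cp$ in place of Lebesgue measure.

\begin{lem}\label{HM}
Let $\Gamma$ be an ML-random closed set and $\cost$ a cost function. Let $V_{n,s}$ for $n<s$ be uniformly $\Sigma^0_1$ sets of reals, decreasing in $n$ and increasing in $s$. Suppose that $\Cp(V_{n,s})=O(\cost(n,s))$, and that $\Gamma\subseteq\bigcup_sV_{n,s}$ for every $n$. Then each set that obeys $\cost$ is computable from every member of $\Gamma$.
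\end{lem}
\begin{proof}
Let $(A_s)$ witness that $A$ obeys $\cost$. The events $[R]\cap V_{n_s,s}\ne\nil$ form a Solovay test. So there is $s_0$ such that $\Gamma$ misses $V_{n_s,s}$ at all stages $s>s_0$ where $n_s$ is defined.

Given $x\in\Gamma$ and $n$, search for $s>\max(n,s_0)$ with $x\in V_{n,s}$. If the approximation to $A(n)$ changed at a stage $s'>s$, then $n_{s'}\le n$, and so $x\in V_{n_{s'},s'}$. This is impossible, so $A(n)=A_s(n)$.
\end{proof}

\begin{thm}\label{suff}
If $A$ obeys $\cost_\gamma$, then every member of $\Gamma_\Omega$ computes $A$.
\end{thm}
\begin{proof}
Let $\Gamma_\Omega=[T]$. By Lemma \ref{growth} there is a computable sequence of integers $u_i\asymp b^i$ with $|T_i|\le u_i$. Call a finite tree $t$ \emph{slim} if $|t_i|\le u_i$ at each of its levels. Choose an integer $a$ with $2^{-a}\le\min(1-p,2p-1)$, and put $a_\ell=a\sum_{i<\ell}u_i$. If $t$ is slim of height $\ell$, then $I_t$ has length at least $2^{-a_\ell}$.

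For $n<s$, put $\delta=\Omega_s-\Omega_n$, and let $\ell$ be largest with $2^{-a_\ell}\ge\delta$. Then $b^\ell\asymp\log(4/\delta)$. Let $V_{n,s}$ be the union of the sets $[t]$, where $t$ is slim of height $\ell$ and the interior of $I_t$ meets $(\Omega_n,\Omega_s)$. At most two trees $t$ qualify. So Lemma \ref{slim} and \eqref{scale1} give $\Cp(V_{n,s})=O(\cost_\gamma(n,s))$.

If $n$ decreases or $s$ increases, then the interval $(\Omega_n,\Omega_s)$ grows and $\ell$ does not increase. A truncation of a slim tree is slim and has a larger interval, so $V_{n,s}$ grows. For fixed $n$, the height $\ell$ is eventually constant as $s\to\infty$, and $\Omega$ is interior to $I_{T\upto\ell}$. So $\Gamma_\Omega\subseteq V_{n,s}$ for large $s$. Now apply Lemma \ref{HM}.
\end{proof}

\subsection{Necessity}

We will charge each change of an approximation to an open set on which a reduction gives a wrong answer. Since $\Cp$ is not additive, we must count only new contributions. For open sets $U$ and $B$, let
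\[
\Delta(U\mid B)=\P([R]\text{ meets }U\text{ and misses }B)=\Cp(U\cup B)-\Cp(B).
\]
This is increasing and subadditive in $U$, and decreasing in $B$. Also let
\[
\widehat B=\bigl\{\rho:\P([R]\text{ meets }B\mid\rho\in R)>\tfrac18\bigr\}.
\]
If $B$ is $\Sigma^0_1$ then $\widehat B$ is c.e., uniformly. The proof of the next lemma uses the leftmost hit, in the manner of \cite{BPP}.

\begin{lem}\label{closure}
$\P(R\cap\widehat B\ne\nil)\le32\Cp(B)$.
\end{lem}
\begin{proof}
Call $\rho$ \emph{right-heavy} if, given $\rho\in R$, the probability that $[R]$ meets $B$ inside $[\rho]$ or to the right of $[\rho]$ exceeds $\frac1{16}$. Define \emph{left-heavy} symmetrically. Every string in $\widehat B$ is of one of these two kinds.

Let $H$ be a finite antichain of right-heavy strings. For $\rho\in H$, let $E_\rho$ be the event that $\rho$ is the leftmost element of $H\cap R$. Given $\rho\in R$, the branches leaving the path to $\rho$ are independent of each other and of $R^\rho$, and $E_\rho$ depends only on the branches to the left. Hence
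\[
\Cp(B)\ge\tfrac1{16}\sum_{\rho\in H}\P(E_\rho)=\tfrac1{16}\P(R\cap H\ne\nil).
\]
Taking the supremum over $H$ shows that $R$ contains a right-heavy string with probability at most $16\Cp(B)$. The same holds for left-heavy strings.
\end{proof}

\begin{lem}\label{second}
Let $S$ be an $L$-regular tree, and let $U,B$ be open sets with $S\cap\widehat B=\nil$. If $\Cp(U^\rho)\ge\frac12$ for at least half of the nodes $\rho\in S_\ell$, then
\[
\Delta(U\mid B)\ge\frac1{32L^3r(\ell)}.
\]
\end{lem}
\begin{proof}
Let $X$ be $0$ if $[R]$ meets $B$. Otherwise let $X$ be the number of $\rho\in S_\ell\cap R$ such that $[R]\cap[\rho]$ meets $U$. Each $\rho\in S_\ell$ with $\Cp(U^\rho)\ge\frac12$ is counted with probability at least $p^\ell(\frac12-\frac18)$. So $\E X\ge\frac3{16}(pb)^\ell/L$. By \eqref{twopoint} and regularity,
\[
\E X^2\le\sum_{i\le\ell}p^{2\ell-i}\sum_{\pi\in S_i}|S^\pi_{\ell-i}|^2\le L(pb)^{2\ell}r(\ell).
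\]
Finally, $\Delta(U\mid B)\ge\P(X>0)\ge(\E X)^2/\E X^2$.
\end{proof}

\begin{thm}\label{nec}
Let $\Gamma$ be an ML-random closed set. If $A$ is computable from each real in a nonmeager subset of $\Gamma$, then $A$ is $K$-trivial and obeys $\cost_\gamma$.
\end{thm}
\begin{proof}
Let $\Gamma=[T]$. There are a functional $\Phi$ and a node $\pi\in T$ such that $\Phi^x=A$ for densely many $x\in\Gamma\cap[\pi]$. Then $\Phi^\rho\prec A$ for all $\rho\in T$ above $\pi$, and these outputs are arbitrarily long above each such $\rho$. So $T^\rho$ computes $A$ for every such $\rho$.

By Lemma \ref{growth} applied to $T^\pi$, there are distinct $\rho,\rho'\in T$ above $\pi$ of the same length. The tree $T^\rho$ is ML-random relative to $T^{\rho'}$, and hence relative to $A$. Replacing $T$ by $T^\rho$ and shifting $\Phi$, we may assume that
\begin{itemize}
\item $T$ is ML-random relative to $A$, and $A\le_TT$;
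\item $U_{A\upto n}\cap\Gamma$ is dense in $\Gamma$ for every $n$;
\item $\Gamma$ misses the $\Sigma^0_1(A)$ set $W=\bigcup_{y\not\prec A}U_y$.
\end{itemize}
The first item says that $A$ is a base for ML-randomness. So $A$ is $K$-trivial \cite{HNS}, and in particular $\Delta^0_2$. Fix a computable approximation $(\tilde A_t)$ to $A$. We try to extract a cheaper approximation from it, making one attempt for each string $\sigma$.

\smallskip
\emph{The attempt above $\sigma$.} Let $\eta=2^{-|\sigma|}$. We define strings $y_s\in2^s$ and clopen sets $B_0\subseteq B_1\subseteq\cdots$, starting with $y_0$ empty and $B_0=\nil$.

At step $s\ge1$, search for a string $y_s$, of the form $\tilde A_t\upto s$ with $t\ge s$, such that
\begin{equation}\label{certify}
\Delta\bigl(U^\sigma_{y_s\upto(n+1)}\bigm|B_{s-1}\bigr)>\eta\,\cost_\gamma(n,s)\qquad\text{for all }n<s.
\end{equation}
This condition is $\Sigma^0_1$. If the search never ends, the attempt is \emph{stuck}.

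If $y_s$ extends $y_{s-1}$, put $B_s=B_{s-1}$. Otherwise call $s$ a \emph{switch}. Let $k_s<s-1$ be the least position where $y_s$ and $y_{s-1}$ disagree, and put $v_s=\eta\,\cost_\gamma(k_s,s-1)$. Find clopen sets
\[
P_s\subseteq U^\sigma_{y_{s-1}\upto(k_s+1)}\qquad\text{and}\qquad Q_s\subseteq U^\sigma_{y_s\upto(k_s+1)}
\]
such that both $\Delta(P_s\mid B_{s-2})$ and $\Delta(Q_s\mid B_{s-2})$ lie in $(v_s,2v_s)$. Put $B_s=B_{s-1}\cup P_s\cup Q_s$.

Such clopen sets exist. By \eqref{certify} at steps $s-1$ and $s$, each of the two open sets has $\Delta(\,\cdot\mid B_{s-2})>v_s$. So does some clopen subset of it. Write that subset as a union of cylinders of a length $i$ with $p^i<v_s$, and add these one at a time until $v_s$ is exceeded. Each cylinder adds at most $p^i$.

Let $B(\sigma)$ be the union of all the sets $B_s$ that get defined. It is $\Sigma^0_1$ uniformly in $\sigma$.

\smallskip
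\emph{The cost of an attempt.} At a switch $s$, at least one of $y_{s-1}\upto(k_s+1)$ and $y_s\upto(k_s+1)$ is not a prefix of $A$. So at least one of $P_s,Q_s$ is contained in $W^\sigma$; call it $N_s$.

Consider the event that $[R]$ meets $N_s$ and misses $B_{s-2}$. It has probability greater than $v_s$, and it implies that $[R]$ meets $W^\sigma$. Since $N_s\subseteq B_s$, these events are disjoint for distinct switches of the same parity. Also $\Cp(B_s)-\Cp(B_{s-1})<4v_s$ at each switch. Therefore, whether or not the attempt is stuck,
\begin{equation}\label{budget}
\sum_sv_s\le2\Cp(W^\sigma)\qquad\text{and}\qquad\Cp(B(\sigma))\le8\Cp(W^\sigma).
\end{equation}

Suppose that the attempt is never stuck. Let $A_s$ be $y_{s+1}$ followed by zeros. Then $(A_s)$ is a computable approximation to $A$. Its total cost is $\sum_sv_s/\eta$, which is finite, so $A$ obeys $\cost_\gamma$. It remains to find an attempt that is never stuck.

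\smallskip
\emph{Choosing $\sigma$.} For $\sigma\in T$, the set $[T^\sigma]$ misses $W^\sigma$. So by Lemmas \ref{growth} and \ref{lln}, the latter relative to $A$, the average of $\Cp(W^\sigma)$ over $\sigma\in T_j$ tends to $0$ as $j\to\infty$. By \eqref{budget} and Lemma \ref{closure}, so does the average of $\P(R\cap\widehat{B(\sigma)}\ne\nil)$. By Lemma \ref{lln} again, the proportion of $\sigma\in T_j$ such that $T^\sigma$ meets $\widehat{B(\sigma)}$ tends to $0$.

Fix $L$ such that $R$ is $L$-regular with probability greater than $\frac12$. By Lemma \ref{lln}, for all large $j$ at least half of the trees $T^\sigma$ with $\sigma\in T_j$ are $L$-regular. So for every large $j$ there is $\sigma\in T_j$ such that
\begin{equation}\label{good}
T^\sigma\text{ is $L$-regular}\qquad\text{and}\qquad T^\sigma\cap\widehat{B(\sigma)}=\nil.
\end{equation}

\smallskip
\emph{The attempt above $\sigma$ is never stuck.} Let $j\ge2$ and $\sigma\in T_j$ satisfy \eqref{good}. The implied constants below do not depend on $j$, $\sigma$ or $n$.

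Given $n$, put $\delta=\Omega-\Omega_n$ and $k=\lceil\log(1/\delta)\rceil$. Let $q$ be the largest multiple of $2^{-k}$ below $\Omega$, and let $e$ be least with $\Omega_e>q$. Since $q>\Omega_n$, we have $e>n$. Since $e$ can be computed from $q$, we have $K(e)=O(\log(4/\delta))$.

Apply Lemma \ref{lln}, relative to $A$, to the classes
\[
\mc U_{e,\rho}=\{S:[S]\text{ meets }U^\rho_{A\upto e}\}
\]
and the set $F$ of nodes of $T_{j+\ell}$ above $\sigma$. By density, $T^\rho\in\mc U_{e,\rho}$ for every $\rho\in F$. By regularity, $|F|\ge b^\ell/L$. So the average of $\Cp(U^\rho_{A\upto e})$ over $F$ is at least
\[
1-d\sqrt{L\,(K(e)+j+\ell+1)\,b^{-\ell}}.
\]
This is at least $\frac34$ for some $\ell$ with $b^\ell=O(j\log(4/\delta))$. For that $\ell$, at least half of the nodes $\rho\in F$ have $\Cp(U^\rho_{A\upto e})\ge\frac12$.

Now apply Lemma \ref{second} to $S=T^\sigma$. Together with \eqref{scale2}, it gives
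\[
\Delta\bigl(U^\sigma_{A\upto(n+1)}\bigm|B(\sigma)\bigr)\ge\Delta\bigl(U^\sigma_{A\upto e}\bigm|B(\sigma)\bigr)\ge j^{-O(1)}\varphi_\gamma(\Omega-\Omega_n).
\]
If $j$ is large enough, the right side exceeds $2^{-j}\cost_\gamma(n,s)$ for all $n<s$. Since $B_{s-1}\subseteq B(\sigma)$, the string $A\upto s$ satisfies \eqref{certify} at every step $s$. It equals $\tilde A_t\upto s$ for large $t$, so every search ends.
\end{proof}

Theorems \ref{suff} and \ref{nec} combine into the following characterization.

\begin{thm}\label{coding}
The following are equivalent for a set $A$.
\begin{enumerate}
\item $A$ obeys $\cost_\gamma$.
\item Every member of $\Gamma_\Omega$ computes $A$.
\item Every member of some ML-random closed set computes $A$.
\item In some ML-random closed set, the members that compute $A$ form a nonmeager subset.
\end{enumerate}
\end{thm}

\section{Applications}\label{apps}

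\subsection{Cone avoidance}

For $\gamma\ge\frac12$, the failure of cone avoidance is not special to $\Gamma_\Omega$.

\begin{pro}\label{delta2}
If $\gamma\ge\frac12$ and $T$ is a $\Delta^0_2$ ML-random tree, then some noncomputable c.e.\ set is computable from every member of $[T]$.
\end{pro}
\begin{proof}
Let $T^{(t)}$ be a computable sequence of trees converging to $T$. Put
\[
V_{n,s}=\bigcup_{n\le k\le t\le s}[T^{(t)}\upto k],\qquad\cost(n,s)=\Cp(V_{n,s}).
\]
For each $\ell$, if $n$ is large then $V_{n,s}\subseteq[T\upto\ell]$ for all $s$. As $r(\ell)\to\infty$, Lemmas \ref{growth} and \ref{slim} show that $\cost$ has the limit condition. So a noncomputable c.e.\ set obeys $\cost$, and Lemma \ref{HM} applies.
\end{proof}

\begin{cor}
The following are equivalent.
\begin{enumerate}
\item $\gamma<\frac12$; that is, the survival parameter exceeds $1/\sqrt2$.
\item Given countably many noncomputable sets, every ML-random closed set has a member that computes none of them.
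\item Every ML-random closed set has two members whose degrees form a minimal pair.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{nec} and the Baire category theorem show that (1) implies (2). For (3), take any member $x$, and apply (2) to the noncomputable sets below $x$. All members are noncomputable by Proposition \ref{lower}. Finally, Proposition \ref{delta2} refutes (3) when $\gamma\ge\frac12$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{nec} shows that $A$ is $\Delta^0_2$ and computable from $T$. A weakly $2$-random tree computes no noncomputable $\Delta^0_2$ set. So for such trees, (2) and (3) hold for every $\gamma$.
\end{rem}

\subsection{Ideals of $K$-trivial sets}

Let $\mc I_\gamma$ be the class of sets described in Theorem \ref{coding}.

\begin{cor}
The class $\mc I_\gamma$ is a Turing ideal of $K$-trivial sets, and it has an exact pair in $\Gamma_\Omega$. If $\frac12\le\gamma<\gamma'<1$ are computable, then $\mc I_\gamma\subsetneq\mc I_{\gamma'}$.
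\end{cor}
\begin{proof}
By Theorem \ref{coding}(2), $\mc I_\gamma$ is an intersection of lower cones. Its elements are $K$-trivial by Theorem \ref{nec}. Given $x\in\Gamma_\Omega$, the same theorem provides $x'\in\Gamma_\Omega$ that computes none of the countably many sets $A\le_Tx$ outside $\mc I_\gamma$. Then $x,x'$ is an exact pair.

The inclusion holds because $\cost_{\gamma'}=O(\cost_\gamma)$. Nies \cite[Theorem 3.4]{Calculus} proved that if $\cost$ has the limit condition and every set that obeys $\cost$ also obeys $\cost'$, then $\underline{\cost}'=O(\underline\cost)$. Since $\varphi_\gamma(\delta)/\varphi_{\gamma'}(\delta)\to\infty$ as $\delta\to0$, the inclusion is strict.
\end{proof}

For every $\varepsilon>0$ we have $\delta^\varepsilon=O(\varphi_\gamma(\delta))$. So the whole chain lies below all the ideals of $k/l$-bases from \cite{GMN}. For the distribution of \cite{BBCDW}, the exponent in \eqref{phi} is
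\[
\frac{2\gamma-1}{1-\gamma}=\frac{\log(9/8)}{\log(4/3)}=0.4094\ldots
\]

\subsection{Members of larger dimension}

\begin{cor}
Let $\alpha\in[\gamma,1)$ be computable. Every ML-random closed set has a member of dimension $\alpha$ that computes no real of dimension greater than $\alpha$.
\end{cor}
\begin{proof}
By Corollary \ref{broken} we may assume $\alpha>\gamma$. We intersect with a second random set, as in \cite{CW}. By \cite[Theorem 2.10]{DK}, our closed set $[T]$ consists of the reals all of whose prefixes lie in $S$. Here $S$ is ML-random for the measure that retains each string independently with probability $p$.

Let $S'$ retain each string independently with probability $p'=2^{\gamma-\alpha}$. By Lemmas \ref{growth} and \ref{lln}, some $T^\sigma$ is $L$-regular for some $L$. Since $p'b>1$, the sum $\sum_i(p'b)^{-i}$ converges. The second moment computation of Lemma \ref{second}, with $p'$ in place of $p$, therefore gives a positive lower bound, independent of $\ell$, on the probability that some node of $T_{|\sigma|+\ell}$ above $\sigma$ has all its prefixes in $S'$. By compactness, with positive probability some member of $[T]$ has all its prefixes in $S'$.

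Choose such an $S'$ that is ML-random relative to $S$. Then $S\cap S'$ is ML-random for the retention probability $2^{-\alpha}$. By \cite[Theorem 2.11]{DK}, it determines a nonempty subset of $[T]$ that is an ML-random closed set for the parameter $\alpha$. Apply Corollary \ref{broken} to that set.
\end{proof}

\subsection{Minimal degrees}

Liu \cite{Liu} recently proved that the reals of minimal Turing degree form a set of classical Hausdorff dimension $1$. This set is Borel, so by Hawkes's theorem \cite{Hawkes} it meets $[R]$ with positive probability. The probability $q$ of missing it satisfies $q=2(1-p)q+(2p-1)q^2$, and hence $q=0$. So almost every closed set has a member of minimal degree. ML-randomness is not enough to guarantee this.

\begin{cor}
If $\gamma\ge\frac12$, in particular for the distribution of \cite{BBCDW}, then no $\Delta^0_2$ ML-random tree has a path of minimal degree.
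\end{cor}
\begin{proof}
By Proposition \ref{delta2}, each path computes a noncomputable c.e.\ set. No such set has minimal degree.
\end{proof}

For $\gamma<\frac12$ this obstruction disappears, and we have not settled the following.

\begin{que}
Let $\gamma<\frac12$. Does every ML-random closed set have a member of minimal degree?
\end{que}

\end{document}
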